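\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage{thmtools,thm-restate}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{observation}[theorem]{Observation}
\newtheorem{fact}[theorem]{Fact}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\N}{\mathbb{N}}
\newcommand{\CC}{\mathscr{C}}
\newcommand{\DD}{\mathscr{D}}
\newcommand{\PP}{\mathcal{P}}
\newcommand{\QQ}{\mathcal{Q}}
\newcommand{\Sparsify}{\mathsf{Sparsify}}
\newcommand{\Recover}{\mathsf{Recover}}
\newcommand{\loops}{$\circlearrowleft$}
\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}

\title{Existential Positive Sparsification by Block Colorings}
\author{Claude}
\date{Autonomous unpublished manuscript}

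\begin{document}
\maketitle

\begin{abstract}
M\"ahlmann and Siebertz proved that the semi-ladder-free classes of reflexive
graphs of bounded shrub-depth, (linear) clique-width, twin-width, or
merge-width are exactly the reflexive classes that existential positive
transductions produce from biclique-free classes with the same property. They
also showed that the sparse preimages can be chosen as definable subgraphs.

We give a short proof of the whole theorem. We color each graph with boundedly
many colors so that the edges between any two color classes form a disjoint
union of bicliques. Every vertex then keeps the edge to its least neighbor of
each color, and the original edges are recovered from two-colored walks of
length three. The converse is a homomorphism argument. The proof needs no
subflips, no low shrub-depth covers, and none of the earlier sparsification
theorems for stable classes.
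\end{abstract}

\section{Introduction}

A first-order \emph{transduction} encodes one graph in another: it colors the
input, redefines adjacency by a fixed formula, and passes to an induced
subgraph. A sparse graph can encode a dense one in this way, as the square of a
star is a clique. Which dense graphs have sparse encodings depends on the
following patterns.

\begin{definition}
Distinct vertices $a_1,\dots,a_n,b_1,\dots,b_n$ of a graph \emph{semi-induce} a
\emph{biclique} if all pairs $a_ib_j$ are edges, a \emph{half-graph} if
$a_ib_j$ is an edge exactly when $i\le j$, and a \emph{co-matching} if $a_ib_j$
is an edge exactly when $i\ne j$. A class is \emph{biclique-free},
\emph{half-graph-free}, or \emph{co-matching-free} if the order $n$ of the
respective pattern is bounded in it. A class with the last two properties is
\emph{semi-ladder-free}.
\end{definition}

A class is \emph{monadically dependent} if no transduction produces all graphs
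from it. According to the \emph{sparsification conjecture} (see~\cite{POM}),
every such class that is half-graph-free is a transduction of a nowhere dense
class. This is known under a bound on shrub-depth~\cite{shrub}, linear
clique-width~\cite{linrw}, clique-width~\cite{rw}, twin-width~\cite{stabletww},
or merge-width~\cite{DGP}.

M\"ahlmann and Siebertz~\cite{MS} conjectured that for semi-ladder-free classes
one can use an \emph{EP-transduction}, whose formulas are existential and
contain no negation. Their setting is that of \emph{reflexive} graphs, which
have a loop at each vertex. We adopt their symbol \loops\ for statements that
depend on this. Their main theorem settles the same five cases.

\begin{restatable}[\loops]{theorem}{thmMain}\label{thm:main}
Let $\PP$ be a parameter from the left column of Table~\ref{tab:pairs}. For a
class $\CC$ of reflexive graphs, the following are equivalent.
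\begin{enumerate}
\item $\CC$ is semi-ladder-free and has bounded $\PP$.
\item $\CC$ is an EP-transduction of a biclique-free class of reflexive graphs
of bounded $\PP$.
\end{enumerate}
Moreover, if $\CC$ is semi-ladder-free, then there are EP-transductions
$\Sparsify$ and $\Recover$, and a reflexive subgraph $G^*$ of each $G\in\CC$,
such that
\[
G^*\in\Sparsify(G)\qquad\text{and}\qquad G\in\Recover(G^*),
\]
and $\DD:=\{G^*:G\in\CC\}$ satisfies all five implications of
Table~\ref{tab:pairs}.
\end{restatable}

\begin{table}[ht]
\centering
\begin{tabular}{l|l}
If $\CC$ has bounded \dots & then $\DD$ has bounded \dots\\ \hline
shrub-depth & tree-depth\\
linear clique-width & path-width\\
clique-width & tree-width\\
twin-width & sparse twin-width\\
merge-width & expansion
\end{tabular}
\caption{Five class properties and their sparse counterparts.}
\label{tab:pairs}
\end{table}

The proof in~\cite{MS}, the only one we know of, starts from the five
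sparsification theorems above and from low shrub-depth covers~\cite{lsd}. It
develops an operation called \emph{subflip} to sparsify each member of a cover
recursively. It then glues the results, and needs a further transduction to
separate them again. For the converse it combines flip-flatness~\cite{flat}
with subflips, the sunflower lemma, and a normal form for formulas.

We prove Theorem~\ref{thm:main} without these tools. Besides Ramsey's theorem,
we rely on three standard facts. Two concern the properties in
Table~\ref{tab:pairs} and are also used in~\cite{MS}: those on the left are
preserved by transductions, and in biclique-free classes they imply those on
the right. The third, needed only for the converse, is the uniform
quasi-wideness of nowhere dense classes.

\subsection*{Contribution 1: Sparsification by block colorings}

\begin{definition}
A \emph{block coloring} of a graph $G$ is a partition $V_1,\dots,V_k$ of $V(G)$
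such that for all $i,j$ (possibly equal) and all $u,u'\in V_i$, the sets
$N(u)\cap V_j$ and $N(u')\cap V_j$ are equal or disjoint.
\end{definition}

\begin{restatable}[\loops]{theorem}{thmBlock}\label{thm:block}
For every semi-ladder-free class $\CC$ of reflexive graphs of bounded
merge-width there is $k\in\N$ such that every graph in $\CC$ has a block
coloring with $k$ colors.
\end{restatable}

Given such a coloring, we obtain $G^*$ in one step, by letting every vertex
keep the edge to its least neighbor of each color. Each of the two
transductions is then a one-line formula. The one for $\Sparsify$ has no
quantifiers and the one for $\Recover$ has two.

Several ideas in this proof come from earlier work. Lemma~\ref{lem:twins} is
the argument of Bonamy and Geniet~\cite{BG} for linear neighborhood complexity,
which we repeat in the form we need. The closest predecessor of the rest of
Section~\ref{sec:block} is the work of Dreier, Gajarsk\'y, and
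Pilipczuk~\cite{DGP}. They assign leaders along a near-twin elimination order,
show that the resulting partition is definable, and recurse on the order of
half-graphs. Their analysis of the leaders uses Haussler's packing lemma and a
lemma on near-twins in half-graph-free graphs. Our main observation is that
excluding a semi-ladder reduces this analysis to a few lines
(Lemma~\ref{lem:leaders}), and that the recursion then yields just a vertex
coloring. Replacing a biclique by two stars is taken from~\cite{MS}. Both
\cite{DGP} and \cite{MS} obtain the implications of Table~\ref{tab:pairs}, as we
do, by making the sparse class a transduction of the dense one. Finally, block
colorings of reflexive graphs strengthen subcolorings, which were constructed
for powers of sparse graphs in~\cite{cluster}.

\subsection*{Contribution 2: A direct proof of the converse}

The implication $(2.\Rightarrow1.)$ rests on the following result, also due
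to~\cite{MS}.

\begin{restatable}{theorem}{thmConverse}\label{thm:converse}
Every EP-transduction of a nowhere dense class of graphs, with arbitrary loops,
is semi-ladder-free.
\end{restatable}

Fabia\'nski, Pilipczuk, Siebertz, and Toru\'nczyk~\cite{FPST} derived this for
graph powers from uniform quasi-wideness. We extend their approach to all
EP-formulas, using only that these are preserved by homomorphisms.

\subsection*{Organization of the paper}

Section~\ref{sec:prelim} fixes notation and states the three facts.
Sections~\ref{sec:block}, \ref{sec:converse}, and~\ref{sec:sparsify} prove
Theorems~\ref{thm:block}, \ref{thm:converse}, and~\ref{thm:main}, respectively.
The results of~\cite{MS} on subflips, the non-equality property, and positive
MSO are neither used nor reproved.

\section{Preliminaries}\label{sec:prelim}

\subsection*{Graphs and semi-ladders}

We write $[n]=\{1,\dots,n\}$ and allow empty color classes. Graphs are finite
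and undirected, and may have loops. The neighborhood $N(v)$ contains $v$ exactly
when $v$ has a loop, and $N(A):=\bigcup_{a\in A}N(a)$. The set $N(v)\cap X$ is
the \emph{trace} of $v$ on $X$. Width parameters, sparsity notions, and proper
colorings ignore loops. If every vertex set $X$ spans at most $d|X|$ non-loop
edges, then every nonempty subgraph has a vertex with at most $2d$ other
neighbors, so the graph can be properly colored \emph{greedily} with $2d+1$
colors.

A \emph{semi-ladder} of order $n$ in $G$ is a sequence of pairs of vertices
$(a_1,b_1),\dots,(a_n,b_n)$ with
\[
a_ib_i\notin E(G)\ \text{ for all } i,
\qquad
a_ib_j\in E(G)\ \text{ for all } i<j.
\]
These conditions force the $a_i$ to be distinct, and likewise the $b_i$, but
they allow $a_i=b_j$. The \emph{index} of a set $B\subseteq V(G)$ is the largest
order of a semi-ladder in $G$ with all $b_i$ in $B$. The index of $G$ is that of
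$V(G)$.

\begin{observation}[cf.~\cite{FPST}]\label{obs:index}
Every class of bounded index is semi-ladder-free. Every semi-ladder-free class
of reflexive graphs has bounded index.
\end{observation}
\begin{proof}
A co-matching is a semi-ladder, and so are the pairs $(a_{i+1},b_i)$ of a
half-graph. Conversely, take a long semi-ladder in a reflexive graph. Then
$a_i\ne b_i$, and each pair shares a vertex with at most two others. Keeping a
third of the pairs, we may assume that all vertices are distinct. By Ramsey's
theorem there is a long subsequence in which the pairs $a_jb_i$ with $i<j$ are
all edges or all non-edges. In the first case it is a co-matching. In the second
it becomes a half-graph when we drop the first $b$ and the last $a$.
\end{proof}

\subsection*{First-order logic}

A \emph{transduction} $\mathsf T$ consists of finitely many unary predicates,
called colors, a formula $\nu(x)$, and a symmetric formula $\eta(x,y)$. For each
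expansion $G^+$ of a graph $G$ by these predicates, which may overlap,
$\mathsf T(G)$ contains the graph on $\{v:G^+\models\nu(v)\}$ in which $uv$ is
an edge exactly when $G^+\models\eta(u,v)$. A class is a \emph{transduction of}
$\CC$ if it is contained in $\bigcup_{G\in\CC}\mathsf T(G)$ for some
$\mathsf T$. An \emph{EP-formula} is built from atoms, including $x=y$, using
only $\wedge$, $\vee$, and $\exists$. In an \emph{EP-transduction}, both $\nu$
and $\eta$ are EP-formulas.

\subsection*{Merge-width and sparsity}

We recall merge-width from~\cite{mw}. A \emph{construction sequence} for $G$
maintains a partition $\QQ$ of $V(G)$, initially into singletons, and a set $R$
of \emph{resolved} pairs of distinct vertices, initially empty. A step either
merges two parts, or resolves all unresolved pairs between two (possibly equal)
parts. The latter is allowed only if these pairs are all edges or all non-edges.
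At the end there is one part and every pair is resolved. Unresolved pairs
between the same two parts will be resolved in the same step, so at all times
\begin{equation}\label{eq:hom}
\text{the unresolved pairs between any two parts are all edges or all
non-edges.}
\end{equation}
The \emph{radius-$r$ width} of the sequence is the largest number of parts of
$\QQ$ that a ball of radius $r$ in the graph $(V(G),R)$ meets at any time. Its
minimum over all sequences is $\mathrm{mw}_r(G)$. A class has \emph{bounded
merge-width} if $\mathrm{mw}_r$ is bounded on it for each $r$.

The other class properties enter only through the following facts.

\begin{fact}[\cite{shrub,CE,twwI,mw}]\label{fact:closed}
Each property in the left column of Table~\ref{tab:pairs} is preserved by
transductions and implies bounded merge-width.
\end{fact}

Loops do not affect this fact, as they can be recorded by a color.

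\begin{fact}[\cite{shrub,GW,twwII,mw}]\label{fact:sparse}
A biclique-free class with a property from the left column of
Table~\ref{tab:pairs} has the property to its right. In particular, it has
bounded expansion and is therefore nowhere dense.
\end{fact}

\begin{fact}[Uniform quasi-wideness~\cite{uqw,sparsity}]\label{fact:uqw}
For every nowhere dense class $\DD$ and $r\in\N$ there are $s\in\N$ and
$M\colon\N\to\N$ with the following property. If $G\in\DD$ and $A\subseteq V(G)$
has size at least $M(n)$, then there is a set $S$ of at most $s$ vertices such
that $A\setminus S$ contains $n$ vertices at pairwise distance greater than $r$
in $G-S$.
\end{fact}

\section{Block colorings}\label{sec:block}

This section contains the combinatorial part of the proof.

\thmBlock*

We will split a vertex set into pieces, each inside a single neighborhood, and
color the pieces so that those of one color do not interact. The pieces have
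smaller index, which permits induction.

\subsection{Near-twins}

\begin{lemma}[after~\cite{BG}]\label{lem:twins}
Let $\mathrm{mw}_2(G)\le w$, let $c:=2w(4^w+1)$, and let $X\subseteq V(G)$ be
nonempty.
\begin{enumerate}
\item If $|X|\ge2$, then there are distinct $x,x'\in X$ such that at most $c$
traces on $X$ contain exactly one of $x$ and $x'$.
\item There are at most $c|X|$ traces on $X$.
\end{enumerate}
\end{lemma}
\begin{proof}
In a construction sequence of radius-$2$ width at most $w$, consider the first
merge that puts two vertices $x,x'$ of $X$ into one part. Let $(\QQ,R)$ be the
state just before it, and let $Z$ be the union of the balls of radius $2$ around
$x$ and $x'$ in $(V(G),R)$. Then $Z$ meets at most $2w$ parts of $\QQ$. Each
part contains at most one vertex of $X$, so $Y:=X\cap Z$ has size at most $2w$.

Let $v\notin Y$ be adjacent to exactly one of $x,x'$. By~\eqref{eq:hom}, applied
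just after the merge, $vx$ or $vx'$ is in $R$. Hence $v\in Z$, and $v$ forms an
unresolved pair with every vertex of $X\setminus Y$. By~\eqref{eq:hom} again,
the trace of such a vertex $v$ on $X$ is determined by its part in $\QQ$ and its
trace on $Y$. This allows at most $2w\cdot4^w$ traces, and the vertices of $Y$
contribute at most $2w$ more.

The second statement follows by induction on $|X|$. A singleton carries at most
$2\le c$ traces. For larger $X$, a trace containing both or neither of $x,x'$ is
determined by its restriction to $X\setminus\{x\}$, and there are at most $c$
other traces.
\end{proof}

\subsection{Leaders}

For the rest of the section fix $\CC$ as in Theorem~\ref{thm:block}. Let $c$ be
the constant of Lemma~\ref{lem:twins} for $\CC$, let $h$ bound the index of its
graphs (Observation~\ref{obs:index}), and put $d:=ch+1$.

\begin{lemma}\label{lem:leaders}
Let $G\in\CC$ and let $A\subseteq V(G)$ be nonempty. One can assign to each
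$b\in N(A)$ a \emph{leader} $\ell(b)\in N(b)\cap A$ so that for every $a\in A$
the set $L(a):=\{\ell(b):b\in N(a)\}$ has size at most $d$.
\end{lemma}
\begin{proof}
We order $A$ from the back. While the set $X$ of unplaced vertices has size at
least two, take $x,x'\in X$ from Lemma~\ref{lem:twins}, place $x$ last among
$X$, and set $p(x):=x'$. Thus $p(x)<x$ for all $x\ne\min A$. Let $\ell(b)$ be
the least neighbor of $b$ in $A$.

If $b$ is adjacent to $x$ but not to $p(x)$, then there are at most $c$
possibilities for its trace on $\{y\in A:y\le x\}$, and $\ell(b)$ is the least
element of this trace. Therefore
\begin{equation}\label{eq:step}
\text{the vertices of $N(x)\setminus N(p(x))$ have at most $c$ leaders in
total.}
\end{equation}

Fix $a\in A$ and follow $p$ to get $x_0=a$, $x_1=p(x_0)$, \dots, $x_s=\min A$.
For $i\in[s]$ let $D_i$ be the set of vertices adjacent to all of
$x_0,\dots,x_{i-1}$ but not to $x_i$. If we pick $b_i$ from each nonempty $D_i$,
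then the pairs $(x_i,b_i)$ form a semi-ladder. So at most $h$ of the sets $D_i$
are nonempty, and by~\eqref{eq:step} each accounts for at most $c$ leaders. A
neighbor of $a$ that lies in no $D_i$ is adjacent to $\min A$, which is then its
leader. Hence $|L(a)|\le ch+1$.
\end{proof}

\begin{lemma}\label{lem:rainbow}
There is $m\in\N$, depending only on $\CC$, such that for all $G$, $A$, and
$\ell$ as in Lemma~\ref{lem:leaders}, some coloring $\gamma\colon A\to[m]$ is
injective on every set $L(a)$.
\end{lemma}
\begin{proof}
Let $H$ be the graph on $A$ that joins each $a$ to all elements of $L(a)$. We
first show that $H$ is definable in $G$. Every set $X$ spans at most $d|X|$
edges of $H$, so $H$ has a proper coloring with classes $A_1,\dots,A_{2d+1}$.
Put $B_i:=\ell^{-1}(A_i)$. If $b\in B_i$ is adjacent in $G$ to $a\in A_i$, then
$\ell(b)\in L(a)\cap A_i$, and so $\ell(b)=a$ because the coloring is proper.
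Thus $\ell(b)$ is the only neighbor of $b$ in $A_i$, and for $x,y\in A$ the
condition $y\in L(x)$ is expressed in $G$ by
\[
\lambda(x,y):=\exists z\,\Big(E(x,z)\wedge E(z,y)\wedge
\bigvee_{i}\big(B_i(z)\wedge A_i(y)\big)\Big).
\]
The formulas $\bigvee_iA_i(x)$ and $\lambda(x,y)\vee\lambda(y,x)$ transduce $H$
from $G$, and they depend only on $d$. By Fact~\ref{fact:closed}, the class of
all these graphs $H$ has bounded merge-width. Lemma~\ref{lem:twins} gives $c'$,
depending only on $\CC$, such that $H$ has at most $c'|X|$ traces on each
nonempty $X\subseteq A$.

At most $d|X|$ vertices $a$ lie in $\bigcup_{x\in X}L(x)$. For every other
$a\in A$, the set $L(a)\cap X$ is the trace of $a$ on $X$ in $H$. So there are
at most $(c'+d)|X|$ distinct sets $L(a)\cap X$, each of size at most $d$. Now
join two distinct vertices of $A$ whenever some $L(a)$ contains both. In this
new graph every set $X$ spans at most $(c'+d)d^2|X|$ edges. Let $\gamma$ be a
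greedy proper coloring of it with $m:=2(c'+d)d^2+1$ colors.
\end{proof}

\subsection{Laminar sets}

Call a vertex set \emph{laminar} if any two traces on it are disjoint or
comparable by inclusion. Define $k_0:=1$ and $k_i:=mk_{i-1}+1$.

\begin{lemma}\label{lem:laminar}
Let $G\in\CC$. Every set $B\subseteq V(G)$ of index at most $i$ is a disjoint
union of $k_i$ laminar sets, some of which may be empty.
\end{lemma}
\begin{proof}
We use induction on $i$. Let $A:=\{a\in V(G):B\not\subseteq N(a)\}$. If $A$ is
empty, as is the case for $i=0$, then $B$ is laminar. Otherwise take $\ell$ and
$\gamma$ from Lemmas~\ref{lem:leaders} and~\ref{lem:rainbow}. Every trace on
$B\setminus N(A)$ is empty or full, so this set is laminar. The rest of $B$ is
the disjoint union of the pieces
\[
P_a:=\{b\in B\cap N(A):\ell(b)=a\}\subseteq N(a),\qquad a\in A.
\]
Each $a\in A$ has a non-neighbor $b\in B$, and the pair $(a,b)$ can be put in
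front of any semi-ladder whose second coordinates lie in $P_a$. Hence $P_a$ has
index at most $i-1$. By induction it splits into laminar sets $P_a^j$ for
$j\in[k_{i-1}]$.

It remains to show that each of the $mk_{i-1}$ sets
\[
C_{t,j}:=\bigcup\{P_a^j:a\in A,\ \gamma(a)=t\},
\qquad t\in[m],\ j\in[k_{i-1}],
\]
is laminar. Vertices outside $A$ are adjacent to all of $C_{t,j}$. A vertex
$v\in A$ has a neighbor in $P_a$ only if $a\in L(v)$, and at most one such $a$
has color $t$. So if the traces on $C_{t,j}$ of two vertices of $A$ intersect,
then both are traces on the same laminar set $P_a^j$, and they are comparable.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:block}]
Let $G\in\CC$ and split $V(G)$ into laminar sets $C_1,\dots,C_{k_h}$. The traces
on $C_j$ that contain a given nonempty trace $T$ on $C_j$ form a chain
$T_0\supsetneq\dots\supsetneq T_\delta=T$. Call $\delta$ the \emph{depth} of
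$T$, and give the empty trace depth $0$. For each $i\in[\delta]$ choose a vertex
$a_i$ with trace $T_i$ and a vertex $b_i\in T_{i-1}\setminus T_i$. The pairs
$(a_i,b_i)$ form a semi-ladder, so $\delta\le h$.

Color each vertex by the set $C_j$ containing it, together with the depths of
its traces on $C_1,\dots,C_{k_h}$. This uses at most $k:=k_h(h+1)^{k_h}$ colors.
Two intersecting traces on $C_j$ are comparable, so they are equal if they have
the same depth. Hence two vertices of the same color have equal or disjoint
traces on each $C_j$. The same then holds on each color class, since it is a
subset of some $C_j$.
\end{proof}

\section{EP-transductions of nowhere dense classes}\label{sec:converse}

We turn to the converse, which is independent of Section~\ref{sec:block}. In a
long semi-ladder, we will move a witness for an edge $a_ib_j$ onto the non-edge
$a_jb_j$.

\thmConverse*

\begin{proof}
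Write the edge formula of the transduction as
$\eta(x,y)=\exists\bar z\,\psi(x,y,\bar z)$, where $\psi$ is positive and
quantifier-free. Let $r:=|\bar z|+2$, and take $s$ from Fact~\ref{fact:uqw} for
distance $2r$. By Observation~\ref{obs:index} it suffices to bound the index of
the output graphs. Suppose that a coloring $G^+$ of a graph $G$ from the class
produces a semi-ladder $(a_1,b_1),\dots,(a_n,b_n)$, with $n$ sufficiently large.
Passing to a long subsequence, we find a set $S$ of at most $s$ vertices such
that the $a_i$ lie outside $S$ and have pairwise distance greater than $2r$ in
$G-S$.

For a vertex $a\notin S$, consider the colored graphs $G^+[K\cup S]$, where
$a\in K\subseteq V(G)\setminus S$ and $|K|\le r$. Keep their loops, and name $a$
and each vertex of $S$ by a constant. Call the set of their isomorphism types
the \emph{profile} of $a$. The number of profiles is bounded in terms of $r$,
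$s$, and the number of colors. So there are three indices $i<i'<j$ for which
$a_i,a_{i'},a_j$ have the same profile. At most one of $a_i,a_{i'}$ is within
distance $r$ of $b_j$ in $G-S$, and neither is if $b_j\in S$. Replacing $i$ by
$i'$ if necessary, assume that $a_i$ is not.

As $i<j$, there is a tuple $\bar w$ with $G^+\models\psi(a_i,b_j,\bar w)$. Let
$W$ consist of $a_i$, $b_j$, and the entries of $\bar w$. Let $K$ be the vertex
set of the component of $a_i$ in $G[W\setminus S]$. Then $|K|\le r$ and
$b_j\notin K$. Since the profiles agree, some embedding $g$ of $G^+[K\cup S]$
into $G^+$ fixes $S$ pointwise and sends $a_i$ to $a_j$.

Define $f\colon W\to V(G)$ as $g$ on $K$ and as the identity elsewhere. An edge
of $G[W]$ either avoids $K$ and is fixed by $f$, or has both ends in $K\cup S$,
where $f$ agrees with $g$. So $f$ preserves edges, as well as colors and
equalities. As $\psi$ is positive, $G^+\models\psi(a_j,b_j,f(\bar w))$. Thus
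$a_jb_j$ is an edge of the output graph, a contradiction.
\end{proof}

\section{EP-sparsification for bounded merge-width}\label{sec:sparsify}

It remains to read off the two transductions from a block coloring.

\begin{lemma}[\loops]\label{lem:sparsify}
For every $k\in\N$ there are EP-transductions $\Sparsify$ and $\Recover$ with
the following property. Every reflexive graph $G$ with a block coloring
$V_1,\dots,V_k$ has a reflexive spanning subgraph $G^*$ with no biclique of
order $2k+1$ such that $G^*\in\Sparsify(G)$ and $G\in\Recover(G^*)$.
\end{lemma}
\begin{proof}
Order $V(G)$ arbitrarily. Each vertex \emph{selects} its least neighbor in each
color class in which it has a neighbor. Let $G^*$ consist of all loops and all
edges $uv$ such that $u$ selects $v$. Every set $X$ spans at most $k|X|$
non-loop edges of $G^*$, so a biclique of order $t$ in $G^*$ satisfies
$t^2\le2kt$. By the definition of a block coloring,
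\begin{equation}\label{eq:block}
\begin{gathered}
\text{two vertices of $V_i$ with a common neighbor in $V_j$ have the same}\\
\text{neighbors in $V_j$, and hence select the same vertex of $V_j$.}
\end{gathered}
\end{equation}
Here neighbors are taken in $G$. Both transductions keep all vertices.

\medskip\noindent\emph{Sparsifying.}
Let $M_i$ be the set of vertices selected by some vertex of $V_i$.
By~\eqref{eq:block}, a vertex $u\in V_i$ selects $v$ if and only if
$uv\in E(G)$ and $v\in M_i$. So in $G$, colored by the sets $V_i$ and $M_i$, the
edges of $G^*$ are defined by
\[
(x=y)\ \vee\ \Big(E(x,y)\wedge\bigvee_{i\in[k]}
\big[(V_i(x)\wedge M_i(y))\vee(V_i(y)\wedge M_i(x))\big]\Big).
\]

\noindent\emph{Recovering.}
We claim that in $G^*$, colored by the sets $V_i$, the edges of $G$ are defined
by the symmetric formula
\[
\exists x'\exists y'\,\Big(E(x,y')\wedge E(y',x')\wedge E(x',y)\wedge
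\bigvee_{i,j\in[k]}\big[V_i(x)\wedge V_i(x')\wedge V_j(y)\wedge V_j(y')\big]
\Big).
\]
Let $u\in V_i$ and $v\in V_j$. Suppose that the formula holds for $u,v$, with
witnesses $u'\in V_i$ and $v'\in V_j$. As $G^*$ is a subgraph of $G$, the
vertices $u$ and $u'$ have the common neighbor $v'$ in $G$, and $u'$ is adjacent
to $v$. So $uv\in E(G)$ by~\eqref{eq:block}.

Conversely, let $uv\in E(G)$. Then $u$ selects some $v'\in V_j$, and $v$ selects
some $u'\in V_i$. Since $u$ and $u'$ have the common neighbor $v$, the vertex
$u'$ also selects $v'$. Hence $uv'$, $v'u'$, and $u'v$ are edges of $G^*$, and
the formula holds. Neither direction requires the four vertices to be distinct.
\end{proof}

\thmMain*

\begin{proof}
We start with the last assertion. If $\CC$ has unbounded merge-width, then all
five implications are vacuous by Fact~\ref{fact:closed}, and we take $G^*=G$ and
identity transductions. Otherwise, Theorem~\ref{thm:block} and
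Lemma~\ref{lem:sparsify} provide the two transductions and the subgraphs $G^*$.
The class $\DD$ is biclique-free and is a transduction of $\CC$. By
Fact~\ref{fact:closed} it inherits from $\CC$ each property in the left column
of Table~\ref{tab:pairs}, and by Fact~\ref{fact:sparse} it then has the property
on the right. As $\Recover$ produces $\CC$ from $\DD$, this also proves
$(1.\Rightarrow2.)$.

For $(2.\Rightarrow1.)$, a biclique-free class of bounded $\PP$ is nowhere dense
by Fact~\ref{fact:sparse}. Its EP-transductions are semi-ladder-free by
Theorem~\ref{thm:converse}, and have bounded $\PP$ by Fact~\ref{fact:closed}.
\end{proof}

\begin{remark}
This method does not settle the general conjecture of~\cite{MS}. In a block
coloring of a reflexive graph, each color class induces a disjoint union of
cliques. Some nowhere dense classes are triangle-free and have unbounded
chromatic number~\cite{sparsity}, so Theorem~\ref{thm:block} does not extend to
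all monadically dependent classes.
\end{remark}

\end{document}
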